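\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\ed}{ed}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\Bun}{\mathbf{Bun}}
\newcommand{\Nil}{\mathbf{Nil}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\sZ}{\mathscr{Z}}
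\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fu}{\mathfrak{u}}

\title{Essential dimension of principal bundles on a curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the essential dimension of the stack $\Bun_G$ of principal $G$-bundles on a smooth projective curve $X$ of genus $g\geq 2$ in characteristic zero, for an arbitrary connected reductive group $G$. For adjoint $G$ it equals $(g-1)\dim G$. In general it is attained over the generic point of each component, and if $X$ has a rational point it equals $(g-1)\dim G+\dim Z(G)+c(G)$, where $c(G)$ does not depend on $X$. We give the value of $c(G)$ for all split simple groups, except those of type $A$ whose center has order divisible by two distinct primes.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

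The purpose of this paper is to compute the \emph{essential dimension} of the moduli stack $\Bun_G$ of principal $G$-bundles on a curve, for connected reductive groups $G$. Throughout, $k$ is a field of characteristic zero, and $X$ is a smooth, projective, geometrically connected curve over $k$ of genus $g\geq2$.

Essential dimension counts the parameters needed to write an object down; it goes back to Buhler and Reichstein \cite{BuR}, and we refer to \cite{M2} for a survey. Let $\bM$ be a stack over $k$, and let $a\in\bM(K)$ for a field $K\supset k$. Then $\ed_k(a)$ is the least transcendence degree over $k$ of an intermediate field to which $a$ descends, and $\ed_k\bM$ is the supremum of these numbers. For $\bM=BG$ one obtains the essential dimension of the group $G$, which is unknown for $E_8$ and for most of the groups $\mathrm{PGL}_n$.

For moduli stacks the main tool is the \emph{genericity theorem} of Brosnan, Reichstein and Vistoli \cite{BRV2}: the essential dimension of a smooth connected Deligne--Mumford stack is attained over its generic point. It implies that the stack of curves of genus $g\geq 3$ has essential dimension $3g-3$. Reichstein and Vistoli \cite{RV} obtained a version for those objects of an Artin stack whose automorphism group is reductive. The statement is false for general Artin stacks, and these results do not cover $\Bun_G$, where unipotent radicals of every size occur.

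The problem for bundles on a curve was first studied by Dhillon and Lemire \cite{DL}, who gave upper bounds for $\mathrm{SL}_n$. Assuming $X(k)\ne\emptyset$, Biswas, Dhillon and Hoffmann \cite{BDH} proved that the stack of vector bundles of rank $n$ and degree $d$ has essential dimension at most
\[
(g-1)n^2+1+\sum_{p\mid h}\big(p^{v_p(h)}-1\big),\qquad h=\gcd(n,d).
\]
Equality holds when $h$ is a prime power, and for all $h$ under a conjecture of Colliot-Th\'el\`ene, Karpenko and Merkurjev \cite{CKM}. Symplectic bundles were treated by Dhillon and Roy Chowdhury \cite{DRC}. The groups $\mathrm{GL}_n$, $\mathrm{SL}_n$ and $\mathrm{Sp}_{2n}$ are all \emph{special}: they have no nontrivial torsors over fields. For other groups, the forms of the trivial bundle already contain the problem of the essential dimension of $G$. As far as we know, $\ed_k\Bun_G$ had not been computed for orthogonal, spin, projective linear or exceptional groups.

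Our first main result shows that this unknown contribution is always absorbed.

\begin{theorem}[Theorem \ref{T:adjoint}]\label{T:intro1}
Let $G$ be a semisimple $k$-group of adjoint type. Every connected component of $\Bun_G$ has essential dimension $(g-1)\dim G$.
\end{theorem}

Now let $G$ be connected reductive, with center $Z$. If $\mathcal T$ is a $G/Z$-torsor over a field $K\supset k$, the lifts of $\mathcal T$ to $G$ form a gerbe $\sZ_{\mathcal T}$ over $K$ banded by $Z$. Put
\begin{equation}\label{E:c}
c(G)=\sup_{K,\,\mathcal T}\ \ed_K\sZ_{\mathcal T}.
\end{equation}
Our second main result is the following.

\begin{theorem}[Theorems \ref{T:generic} and \ref{T:formula}]
The essential dimension of each connected component of $\Bun_G$ is attained over its generic point. If $X(k)\neq\emptyset$, then
\[
\ed_k\Bun_G=(g-1)\dim G+\dim Z+c(G),
\]
and this value is attained on the component of the trivial bundle.
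\end{theorem}

Known results on central simple algebras make this explicit. Write $N_2$ for the largest power of $2$ dividing $N$.

\begin{corollary}[Section \ref{S:values}]\label{C:table}
Let $G$ be split and simple, and let $X(k)\ne\emptyset$. Then $\ed_k\Bun_G=(g-1)\dim G+c(G)$, with the following values.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{l|l}
G & c(G)\\ \hline
\text{adjoint, including }\mathrm{PGL}_n,\ \mathrm{SO}_{2n+1},\ G_2,\ F_4,\ E_8 & 0\\
\mathrm{SL}_N/\mu_m,\ N/m>1\text{ a prime power} & N/m\\
\mathrm{Sp}_N\text{ and }\mathrm{SO}_N,\ N\text{ even} & N_2\\
\mathrm{Spin}_N,\ N\text{ odd} & 2^{(N-1)/2}\\
\mathrm{Spin}_N,\ N\equiv2\bmod 4 & 2^{(N-2)/2}\\
\mathrm{Spin}_N,\ N\equiv0\bmod 4,\ N\geq8 & 2^{(N-2)/2}+N_2\\
\text{half-spin quotients of }\mathrm{Spin}_N,\ N\equiv0\bmod 4,\ N\geq8 & 2^{(N-2)/2}\\
E_6\text{ simply connected} & 27\\
E_7\text{ simply connected} & 8
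\end{array}
\]
\end{corollary}

Thus spin bundles on a fixed curve require exponentially many parameters, as do spin torsors over a field \cite{BRV1}. We also treat vector bundles with fixed determinant (Corollary \ref{C:det}) and bundles on a variable curve (Corollary \ref{C:universal}).

Let us describe the proof of Theorem \ref{T:intro1}. As in \cite{BDH}, we estimate separately the field of moduli of a bundle $E$ and its residual gerbe, and we use nilpotent infinitesimal automorphisms for the former. The new point is to express both estimates in terms of a Levi factor $R$ of $\Aut(E)$, which may be disconnected. Put $l=\rk\ad(E)^R$ and $z=\dim\Lie(R)^R$. By reducing $E$ to the centralizer of $R$ and stratifying nilpotent sections by Jordan type, we bound the transcendence degree of the field of moduli by $(g-1)l+z$. By using Serre duality to construct a small generically free representation of the residual gerbe, we bound its essential dimension by $(g-1)(\dim G-l)-z$. The sum is independent of $E$.

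We end this introduction with two questions that we do not settle. First, $c(\mathrm{SL}_n)-1$ is the canonical dimension of a generic Severi--Brauer variety of dimension $n-1$. For general $n$ its value is the subject of the conjecture in \cite{CKM}, which is why some groups of type $A$ are missing from the table. Second, we use characteristic zero at several points, beginning with the existence of $R$. We do not expect this to be essential.

\begin{conjecture}
Theorem \ref{T:intro1} holds over fields of any characteristic.
\end{conjecture}

The plan is as follows. Section \ref{S:stacks} fixes notation and bounds the dimension of the stack of nilpotent sections. Section \ref{S:gerbes} contains the facts about gerbes that we need. Adjoint groups are treated in Section \ref{S:adjoint}, and general groups in Section \ref{S:generic}.

\section{Stacks of bundles and of nilpotent sections on a curve}\label{S:stacks}

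In this section we introduce our stacks and estimate their dimensions. All stacks are algebraic, quasi-separated and locally of finite type over their base, with affine automorphism groups. A \emph{reductive} group may be disconnected, but the letter $G$ always denotes a connected one.

\subsection{Points of a stack}

A point $\xi$ of a $k$-stack $\bM$ has a residue field $k(\xi)$, or \emph{field of moduli}, and a \emph{residual gerbe} $\sG_\xi$ over $k(\xi)$. There is a monomorphism $\sG_\xi\to\bM$ through which every field-valued object $a$ representing $\xi$ factors \cite[Chapter 11]{LMB}. Hence $k(\xi)$ lies in every field of definition of $a$, and
\begin{equation}\label{E:sum}
\ed_k(a)=\trdeg_k k(\xi)+\ed_{k(\xi)}(a),
\end{equation}
where the last term is computed in $\sG_\xi$. The closure of $\xi$ has dimension
\begin{equation}\label{E:delta}
\delta(\xi)=\trdeg_k k(\xi)-\dim\Aut(a).
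\end{equation}

Let $\bY\to\bM$ be representable, and suppose that its geometric fiber at $\xi$ is nonempty, of dimension at least $u$. Then
\begin{equation}\label{E:fiber}
\delta(\xi)+u\leq\dim\bY.
\end{equation}
Indeed, take a smooth chart $S\to\bM$ of relative dimension $d$ whose image contains $\xi$. There is a point of $S$ over $\xi$ of transcendence degree $\delta(\xi)+d$. Above it, there is a point of $\bY\times_{\bM}S$ of transcendence degree at least $\delta(\xi)+d+u$.

If all fibers of a representable morphism $\bY\to\bM$ have dimension at most $d$, then
\begin{equation}\label{E:edfiber}
\ed_k\bY\leq\ed_k\bM+d,
\end{equation}
as one sees by descending first the image of an object, and then a point of the fiber. We shall also use that $\ed_{k'}\bM_{k'}\leq\ed_k\bM$ for every field extension $k'/k$. See \cite[Sections 2 and 3]{BRV2} for both facts.

\subsection{Stack of principal bundles}

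For a linear algebraic group $L$, let $\Bun_L$ be the stack of principal $L$-bundles on $X$. It is smooth. If $E$ is an $L$-bundle over a field, then $\Aut(E)$ is a linear algebraic group with Lie algebra $H^0(\ad E)$. If $L$ is reductive, the trace form of a faithful representation is a nondegenerate invariant form on $\Lie(L)$. In that case $\ad E$ is self-dual, and $\Bun_L$ has pure dimension $(g-1)\dim L$.

\subsection{Stack of nilpotent sections}

Here $k$ is algebraically closed, and $L$ is reductive with Lie algebra $\fl$. Let $\Nil_L$ be the stack of pairs $(E,\theta)$, where $E$ is an $L$-bundle and $\theta\in H^0(\ad E)$ takes values in the nilpotent cone of $[\fl,\fl]$. The projection $\Nil_L\to\Bun_L$ is representable.

The next estimate is known for connected groups; see \cite{La} and \cite[Section 2.10]{BD}. We need it for disconnected groups, so we include the proof. It rests on the stratification by generic Jordan type, which is described for vector bundles in \cite{BDH,S} and for Higgs sheaves in \cite[Section 2.4]{SS}.

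\begin{proposition}\label{P:nil}
We have $\dim\Nil_L\leq(g-1)\dim L$.
\end{proposition}

\begin{proof}
Let $e\in\fl$ be nilpotent, and let $\fl=\bigoplus_j\fl_j$ be the grading given by an $\mathfrak{sl}_2$-triple through $e$. The filtration $(\fl_{\geq j})$ depends only on $e$. Its stabilizer $P\subset L$ therefore contains the centralizer of $e$. Moreover $\Lie(P)=\fl_{\geq0}$ and $L/P$ is projective. The map $\ad e\colon\fl_{\geq0}\to\fl_{\geq2}$ is surjective, and $\ad e\colon\fl_{-1}\to\fl_1$ is bijective. In particular the orbit $P\cdot e$ is open in $\fl_{\geq 2}$.

For a $P$-bundle $\mathcal F$, let $\mathcal F_{\geq j}$ be the vector bundle associated with $\fl_{\geq j}$, and put $\mathcal F_j=\mathcal F_{\geq j}/\mathcal F_{\geq j+1}$. Let $\bY_e$ be the stack of pairs $(\mathcal F,\theta)$ such that $\theta\in H^0(\mathcal F_{\geq2})$ lies generically in $P\cdot e$. As for Hitchin pairs \cite{BiR}, infinitesimal automorphisms, deformations and obstructions are given by $\mathbb H^0$, $\mathbb H^1$ and $\mathbb H^2$ of the complex
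\[
\ad\theta\colon\mathcal F_{\geq0}\longrightarrow\mathcal F_{\geq2}.
\]
The cokernel is a torsion sheaf, so $\mathbb H^2=0$. Thus $\bY_e$ is smooth, and its dimension at $(\mathcal F,\theta)$ is
\[
\chi(\mathcal F_{\geq2})-\chi(\mathcal F_{\geq0})=(g-1)(\dim\fl_0+\dim\fl_1)-\deg\mathcal F_0-\deg\mathcal F_1.
\]
The invariant form identifies $\mathcal F_{-j}$ with $\mathcal F_j^\vee$, so $\deg\mathcal F_0=0$. Since $\ad\theta\colon\mathcal F_1^\vee\simeq\mathcal F_{-1}\to\mathcal F_1$ is generically bijective, $\deg\mathcal F_1\geq0$. Hence $\dim\bY_e\leq(g-1)\dim L$.

Extension of structure group gives a representable morphism $\bY_e\to\Nil_L$. Let $(E,\theta)$ be a geometric point of $\Nil_L$. There are finitely many nilpotent orbits, so on a dense open subset of the curve $\theta$ takes values in one orbit $L\cdot e$. The map $L\cdot e\to L/P$ gives a reduction of $E$ to $P$ on this subset. It extends to the whole curve because $L/P$ is projective. The section $\theta$ lies in the subbundle $\mathcal F_{\geq2}$ because it does so generically. Thus the images of the stacks $\bY_e$ cover $\Nil_L$, and we conclude by \eqref{E:fiber} with $u=0$.
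\end{proof}

\section{Essential dimension of gerbes}\label{S:gerbes}

This section does not involve the curve. All fields have characteristic zero.

\subsection{Generically free representations}

A representation is \emph{generically free} if the stabilizers are trivial on a dense open subset.

\begin{lemma}\label{L:free}
Let $R$ be a reductive group over an algebraically closed field, with Lie algebra $\fr$. If $W$ is a faithful representation of $R$, then $W\oplus\fr$ is generically free.
\end{lemma}

\begin{proof}
Let $T$ be a maximal torus, with Lie algebra $\ft$, centralizer $C$ and normalizer $N$. The stabilizer of a regular element of $\ft$ lies in $N$, and the finite group $N/C$ acts faithfully on $\ft$. So a general $y\in\ft$ has stabilizer $C$.

The group $C$ preserves each nonzero weight space $W_\lambda$ of $T$, and acts on $\mathbb P(W_\lambda)$ through the finite group $C/T$. Let $w_\lambda\in W_\lambda$ be general. An element of $C$ fixing the line through $w_\lambda$ acts trivially on $\mathbb P(W_\lambda)$, hence by a scalar on $W_\lambda$. If it fixes $w_\lambda$, that scalar is $1$. As $W$ is faithful, a general point $(\sum w_\lambda,y)$ of $W\oplus\ft$ has trivial stabilizer. The $R$-translates of such points form a dense constructible subset of $W\oplus\fr$.
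\end{proof}

Let $\sG$ be a gerbe over a field $F$. Choose an object of $\sG$ over an algebraic closure of $F$. Let $A$ be its automorphism group, and $U$ the unipotent radical of $A$. Coherent sheaves on $\sG$ are vector bundles. They form an abelian category whose objects have finite length, and the fiber of a vector bundle is a representation of $A$.

Canonical constructions descend to $\sG$. In particular, $U$ defines a normal subgroup of the inertia, and $\Lie(A/U)$ is the fiber of a vector bundle. Likewise the $A$-invariants and the $U$-invariants of a vector bundle are subbundles. A unipotent group has nonzero invariants in every nonzero representation, so \emph{$U$ acts trivially on every semisimple vector bundle}.

The following is a variant of the usual bound for the essential dimension of a group \cite[Section 3]{M2}.

\begin{lemma}\label{L:bound}
Let $\mathcal V$ be a vector bundle on $\sG$ whose fiber is a generically free representation of $A/U$. Then $\ed_F\sG\leq\rk\mathcal V-\dim A/U$.
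\end{lemma}

\begin{proof}
Let $\sG\to\sG'$ be the rigidification along the unipotent radical of the inertia \cite[Theorem A.1]{AOV}. The bundle $\mathcal V$ descends to $\sG'$. Its total space over $\sG'$ has generically trivial automorphism groups. It therefore contains a dense open substack which is an $F$-scheme $Y$, of dimension $\rk\mathcal V-\dim A/U$.

Let $a\in\sG(K)$, with image $a'\in\sG'(K)$. The preimage of $Y$ in the $K$-vector space $\mathcal V_{a'}$ is open and nonempty, so it has a $K$-point. Let $K_0\subset K$ be the residue field of the image of this point in $Y$. Then $\trdeg_FK_0\leq\dim Y$, and $a'$ descends to an object $a_0'\in\sG'(K_0)$.

The fiber of $\sG\to\sG'$ over $a_0'$ is a gerbe over $K_0$ with unipotent automorphism groups, and $a$ defines a $K$-object of it. Such a gerbe has a $K_0$-object $a_0$. This follows by induction on the dimension of the automorphism groups, since their center is a vector group, whose $H^2$ vanishes. Torsors under unipotent groups over $K$ are trivial, so $a\simeq a_0\otimes K$.
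\end{proof}

\subsection{Specialization}

Let $Z$ be a $k$-group of multiplicative type. The next lemma belongs to the circle of ideas of \cite[Section 5]{BRV2}, where finite groups are treated, and of \cite{RV}. We give a direct proof of the case we use.

\begin{lemma}\label{L:special}
Let $\bC\to\bB$ be a gerbe banded by $Z$ over a smooth connected $k$-stack. Suppose that the generic point $\eta$ of $\bB$ has trivial automorphism group. Then, for every field $K$ and every $b\in\bB(K)$, the fibers satisfy
\[
\ed_K\bC_b\leq\ed_{k(\eta)}\bC_\eta.
\]
\end{lemma}

\begin{proof}
By \cite[Th\'eor\`eme 6.3]{LMB}, $b$ lifts to a connected scheme $S$ which is smooth over $\bB$. The generic point of $S$ maps to $\eta$. A regular system of parameters joins it to the image of $\Spec K$ by a chain of discrete valuation rings. Extension of the base field does not increase essential dimension. So it is enough to prove
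\[
\ed_F\sZ_F\leq\ed_{F'}\sZ_{F'}
\]
for a $Z$-gerbe $\sZ$ over a discrete valuation ring $O_0\supset k$ with residue field $F$ and fraction field $F'$. Let $t$ be a uniformizer.

Let $O\supset O_0$ be a complete discrete valuation ring with uniformizer $t$. Choose compatible roots of $t$ and put $O_\infty=\bigcup_nO[t^{1/n}]$. We claim that
\begin{equation}\label{E:puiseux}
\sZ(O_\infty)\longrightarrow\sZ(\Frac O_\infty)\quad\text{is bijective on isomorphism classes.}
\end{equation}
The ring $O_\infty$ is a henselian valuation ring with value group $\mathbb Q$ and residue characteristic zero. Hence its strict henselization $O^{\rm sh}_\infty$ has an algebraically closed fraction field $\Phi$, and $\Phi^\times=(O_\infty^{\rm sh})^\times\times t^{\mathbb Q}$ as Galois modules. It follows that
\[
Z(\Phi)=Z(O_\infty^{\rm sh})\times\Hom(X^*(Z),\mathbb Q).
\]
The last factor is uniquely divisible, so $H^i(O_\infty,Z)\simeq H^i(\Frac O_\infty,Z)$ for $i\geq1$. The cases $i=2$ and $i=1$ give \eqref{E:puiseux}.

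Now let $a\in\sZ(K)$, with $K\supset F$. Identify the completion of $O_0$ with $F[[t]]$, and take $O=K[[t]]$. Since $\sZ$ is smooth over $O_0$, the object $a$ lifts to $\tilde a\in\sZ(O)$. The generic fiber of $\tilde a$ descends to an object $a'$ over a field $K'$, where $F'\subset K'\subset K((t))$ and $\trdeg_{F'}K'\leq\ed_{F'}\sZ_{F'}$.

Let $O'$ be the closure of $O\cap K'$ in $O$. It is a complete discrete valuation ring with uniformizer $t$. Its residue field $K_0\subset K$ satisfies $\trdeg_FK_0\leq\trdeg_{F'}K'$. By \eqref{E:puiseux} for $O'$, the object $a'$ extends to $\tilde a'\in\sZ(O'_\infty)$. By \eqref{E:puiseux} for $O$, the objects $\tilde a$ and $\tilde a'$ become isomorphic over $O_\infty$. Passing to residue fields, we see that $a$ descends to $K_0$.
\end{proof}

\section{Groups of adjoint type}\label{S:adjoint}

In this section $G$ is semisimple with trivial center. We do not assume that $G$ is split, or that $X$ has a rational point.

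Fix a point $\xi$ of $\Bun_G$, with field of moduli $F$ and residual gerbe $\sG$. Let $\Omega$ be an algebraic closure of $F$, and let $\bar k$ be the algebraic closure of $k$ in $\Omega$. Choose a $G$-bundle $E$ on $X_\Omega$ representing $\xi$. By Mostow's theorem \cite{Mo} we can write
\[
A=\Aut(E)=U\rtimes R,
\]
with $U$ unipotent and $R$ reductive. Let $\fu$ and $\fr$ be their Lie algebras. The group $R$ acts on the vector bundle $\ad E$, and the action is faithful because $G$ is adjoint. Set
\[
l=\rk(\ad E)^R,\qquad z=\dim\fr^R.
\]

\subsection{The field of moduli}

\begin{lemma}\label{L:reduction}
There exist a reductive subgroup $L\subset G_{\bar k}$ and a reduction $E_L$ of $E$ to $L$ such that $\ad E_L=(\ad E)^R$.
\end{lemma}

\begin{proof}
Each point $p\in E(\Omega)$ gives a homomorphism $\mathrm{ev}_p\colon A\to G_\Omega$, defined by $a(p)=p\cdot\mathrm{ev}_p(a)$. Choose $r_1,\dots,r_n\in R(\Omega)$ generating a Zariski dense subgroup. The morphism
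\[
\varphi\colon E\longrightarrow G_\Omega^n,\qquad p\longmapsto(\mathrm{ev}_p(r_1),\dots,\mathrm{ev}_p(r_n))
\]
is equivariant for simultaneous conjugation. By Richardson's theorem \cite{Ri}, the orbit of a tuple is closed if and only if the algebraic group it generates is reductive. The tuple $\varphi(p)$ generates $\mathrm{ev}_p(R)$, so its orbit is closed.

The induced map from the projective curve $X_\Omega$ to the affine quotient $G^n/\!\!/G$ is constant. Each fiber of the quotient map contains exactly one closed orbit. Therefore $\varphi$ takes values in a single closed orbit.

Consider Luna's stratification of $G_{\bar k}^n/\!\!/G_{\bar k}$ by the conjugacy class of the stabilizer of the closed orbit \cite{Lu}. It is finite and compatible with extension of scalars. So our orbit contains a point $y$ with stabilizer $L_\Omega$, for some reductive subgroup $L\subset G_{\bar k}$. Then $E_L=\varphi^{-1}(y)$ is a reduction of $E$ to $L$. Finally, $\Lie(L_\Omega)$ is the subspace of $\Lie(G_\Omega)$ fixed by the entries of $y$. Hence $\ad E_L=(\ad E)^R$.
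\end{proof}

\begin{proposition}\label{P:field}
We have $\trdeg_kF\leq(g-1)\,l+z$.
\end{proposition}

\begin{proof}
Take $L$ and $E_L$ as in Lemma \ref{L:reduction}, so that $\dim L=l$. Let $\xi_L$ be the point of the $\bar k$-stack $\Bun_L$ defined by $E_L$. We have
\[
H^0(\ad E_L)=H^0(\ad E)^R=\fu^R\oplus\fr^R.
\]
Put $u=\dim\fu^R$. Then $\dim\Aut(E_L)=u+z$.

Since each group $\mathrm{ev}_p(U)$ is unipotent, the elements of $\fu^R$ are nilpotent sections of $\ad E_L$. Thus the fiber of $\Nil_L\to\Bun_L$ at $E_L$ has dimension at least $u$. By \eqref{E:fiber} and Proposition \ref{P:nil}, we get $\delta(\xi_L)+u\leq(g-1)l$. Formula \eqref{E:delta} now gives
\[
\trdeg_{\bar k}\bar k(\xi_L)=\delta(\xi_L)+u+z\leq(g-1)\,l+z.
\]
The point $\xi_L$ is represented by an $L$-bundle over an algebraic closure of $\bar k(\xi_L)$. The induced $G$-bundle represents $\xi$, so $F$ embeds in that field.
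\end{proof}

\subsection{The residual gerbe}

\begin{lemma}\label{L:half}
There is a semisimple vector bundle $\mathcal W$ on $\sG$ whose fiber $W$ is a faithful representation of $R$, with
\[
\dim W=(g-1)\dim G,\qquad\dim W^R=(g-1)\,l.
\]
\end{lemma}

\begin{proof}
Let $\mathcal A$ be the universal adjoint bundle on $\sG\times X$, and let $\pi\colon\sG\times X\to\sG$ be the projection. Choose an effective canonical divisor $D$ on $X$, and put
\[
\mathcal D=\pi_*(\mathcal A\otimes\omega_X|_D).
\]
Let $x$ be the class of $R\pi_*(\mathcal A\otimes\omega_X)$ in the Grothendieck group of vector bundles on $\sG$. The Killing form makes $\mathcal A$ self-dual, so Serre duality gives $[R\pi_*\mathcal A]=-x^\vee$. From the exact sequence $0\to\mathcal O_X\to\omega_X\to\omega_X|_D\to0$ we obtain
\[
[\mathcal D]=x+x^\vee.
\]
Hence a simple bundle and its dual have the same Jordan--H\"older multiplicity in $\mathcal D$, and a self-dual simple bundle has even multiplicity. We can therefore choose a semisimple bundle $\mathcal W$ such that $[\mathcal W]+[\mathcal W^\vee]=[\mathcal D]$.

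Write $\ad E=\bigoplus_\rho\rho\otimes\mathcal M_\rho$, where $\rho$ runs over the irreducible representations of $R$ and the $\mathcal M_\rho$ are vector bundles on $X_\Omega$. Taking the fiber of $\mathcal D$, we find an isomorphism of representations of $R$
\[
W\oplus W^\vee\simeq\bigoplus_\rho\rho^{\oplus(2g-2)\rk\mathcal M_\rho}.
\]
This gives both dimensions. The right-hand side is faithful, because $2g-2>0$ and $R$ acts faithfully on $\ad E$. Since $W$ and $W^\vee$ have the same kernel, $W$ is faithful.
\end{proof}

\begin{proposition}\label{P:gerbe}
We have $\ed_F\sG\leq(g-1)(\dim G-l)-z$.
\end{proposition}

\begin{proof}
Let $\mathcal Q$ be the vector bundle on $\sG$ with fiber $\Lie(A/U)\simeq\fr$. The group $U$ acts trivially on $\mathcal W\oplus\mathcal Q$. By Lemma \ref{L:free}, the action of $A/U\simeq R$ on its fiber is generically free.

Let $\mathcal V$ be the quotient of $\mathcal W\oplus\mathcal Q$ by its subbundle of $A$-invariants. On fibers this removes a trivial direct summand, so the fiber of $\mathcal V$ is still generically free. We have
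\[
\rk\mathcal V=(g-1)(\dim G-l)+\dim R-z,
\]
and Lemma \ref{L:bound} gives the result.
\end{proof}

\subsection{Main theorem}

\begin{theorem}\label{T:adjoint}
Let $G$ be semisimple of adjoint type, and let $\bC$ be a connected component of $\Bun_G$. Then $\ed_k\bC=(g-1)\dim G$, and the generic point of $\bC$ has trivial automorphism group.
\end{theorem}

The last assertion is classical, but it comes out of the same estimates.

\begin{proof}
The upper bound follows from \eqref{E:sum} by adding Propositions \ref{P:field} and \ref{P:gerbe}.

Now take for $\xi$ the generic point of $\bC$. By \eqref{E:delta} and the same two propositions,
\[
(g-1)\dim G+\dim A=\trdeg_kF\leq(g-1)\,l+z\leq(g-1)\dim G.
\]
The last inequality holds because $\ed_F\sG\geq0$. So $\trdeg_kF=(g-1)\dim G$, which gives the lower bound. Moreover $A$ is finite. Thus $A=R$ and $z=0$, and then $l=\dim G$. The faithful action of $R$ on $\ad E$ is therefore trivial, and $A=1$.
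\end{proof}

Since no rational point was needed, we may let the curve vary.

\begin{corollary}\label{C:universal}
Let $G$ be adjoint and $g\geq3$. The stack of pairs consisting of a smooth projective curve of genus $g$ and a $G$-bundle on it has essential dimension $(g-1)(\dim G+3)$.
\end{corollary}

\begin{proof}
By \cite[Theorem 1.2]{BRV2}, the curve descends to a field of transcendence degree at most $3g-3$. Applying Theorem \ref{T:adjoint} over that field gives the upper bound. The stack has dimension $(g-1)(\dim G+3)$, so \eqref{E:sum} and \eqref{E:delta} give the lower bound.
\end{proof}

\begin{remark}
The hypothesis $g\geq2$ cannot be dropped from Theorem \ref{T:adjoint}. On any curve with a rational point, constant bundles show that $\ed_k\Bun_G\geq\ed_kBG$, and the latter is positive for nontrivial adjoint $G$.
\end{remark}

\section{Genericity theorem}\label{S:generic}

In this section $G$ is any connected reductive $k$-group, and $Z$ is its center. We reduce to the adjoint case by rigidifying along $Z$.

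\subsection{The generic gerbe}

We first state the reduction in a form that also applies to bundles with extra structure.

\begin{proposition}\label{P:transfer}
Let $H$ be semisimple of adjoint type. Let $\bB\to\Bun_H$ be a smooth representable morphism with $\bB$ connected, and let $\bC\to\bB$ be a gerbe banded by a $k$-group of multiplicative type. Then the generic point $\eta$ of $\bB$ has trivial automorphism group, and
\[
\ed_k\bC=\dim\bB+\ed_{k(\eta)}\bC_\eta=\dim\bB+\sup_{K,\ b\in\bB(K)}\ed_K\bC_b.
\]
\end{proposition}

\begin{proof}
The point $\eta$ maps to a generic point of $\Bun_H$. By Theorem \ref{T:adjoint} and representability, its automorphism group is trivial. The second equality is then Lemma \ref{L:special}. Since $\trdeg_kk(\eta)=\dim\bB$, formula \eqref{E:sum} gives $\ed_k\bC\geq\dim\bB+\ed_{k(\eta)}\bC_\eta$.

Conversely, Theorem \ref{T:adjoint} and \eqref{E:edfiber} give $\ed_k\bB\leq\dim\bB$. Let $a\in\bC(K)$. Its image in $\bB$ descends to some $b\in\bB(K_0)$ with $\trdeg_kK_0\leq\dim\bB$. Then $a$ defines an object of $\bC_b(K)$. It descends to an extension of $K_0$ of transcendence degree at most $\ed_{K_0}\bC_b$, which proves the opposite inequality.
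\end{proof}

\begin{theorem}\label{T:generic}
Let $\bC$ be a connected component of $\Bun_G$, with generic point $\eta$. The residual gerbe $\sG_\eta$ is banded by $Z$, and
\[
\ed_k\bC=(g-1)\dim G+\dim Z+\ed_{k(\eta)}\sG_\eta.
\]
\end{theorem}

\begin{proof}
The group $Z$ is central in the automorphism group of every $G$-bundle. Let $\bC\to\bB$ be the rigidification along $Z$. It is a $Z$-gerbe, and $\dim\bB=(g-1)\dim G+\dim Z$.

The morphism of smooth stacks $\bC\to\Bun_{G/Z}$ is smooth, because it is surjective on the tangent spaces $H^1(\ad E)$. Its kernel on automorphism groups consists of the maps from the curve to $Z$. These are constant since $Z$ is affine. So the morphism factors through a smooth representable morphism $\bB\to\Bun_{G/Z}$, and Proposition \ref{P:transfer} applies.
\end{proof}

\begin{theorem}\label{T:formula}
Assume that $X(k)\neq\emptyset$. Every component of $\Bun_G$ has essential dimension at most $(g-1)\dim G+\dim Z+c(G)$. Equality holds for the component of the trivial bundle.
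\end{theorem}

\begin{proof}
Keep the notation of the previous proof. The rigidification of $BG$ along $Z$ is $B(G/Z)$, and the fibers of $BG\to B(G/Z)$ are the gerbes $\sZ_{\mathcal T}$ of \eqref{E:c}.

Restriction to a rational point is a morphism $\bC\to BG$ which is the identity on $Z$. It induces a morphism $\bB\to B(G/Z)$. The resulting square is cartesian, because a morphism of $Z$-gerbes over the same base is an equivalence. Hence every fiber $\bC_b$ is of the form $\sZ_{\mathcal T}$.

If $\bC$ contains the trivial bundle, constant bundles give a morphism $BG\to\bC$ which is again the identity on $Z$. By the same argument, every $\sZ_{\mathcal T}$ then occurs as a fiber $\bC_b$. Both assertions now follow from Proposition \ref{P:transfer}.
\end{proof}

\subsection{Explicit values}\label{S:values}

A gerbe banded by a diagonalizable group $Z$ and a character $\chi$ of $Z$ determine a Brauer class $\beta(\chi)$. Its index divides the rank of any vector bundle on the gerbe on which $Z$ acts through $\chi$. We use the following three known results.
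\begin{enumerate}
\item[(a)] If $Z=\mu_m$ with $m\geq2$, and $\chi$ generates the character group, then the essential dimension of the gerbe is one more than the canonical dimension of a Severi--Brauer variety of $\beta(\chi)$. It equals $\operatorname{ind}\beta(\chi)$ when this index is $1$ or a prime power \cite[Theorem 4.1]{BRV2}.
\item[(b)] If $Z=\mu_p^s$ with $p$ prime, then the essential dimension of the gerbe is the minimum of $\sum_i\operatorname{ind}\beta(\chi_i)$ over the bases $(\chi_i)$ of the character group \cite[Theorems 2.1 and 3.1]{KM}.
\item[(c)] Let $G$ be split semisimple. Let $n(\chi)$ be the greatest common divisor of the dimensions of the representations of $G$ with central character $\chi$. For each gerbe $\sZ_{\mathcal T}$, the index of $\beta(\chi)$ divides $n(\chi)$. For a generic torsor $\mathcal T$ it equals $n(\chi)$, for all $\chi$ at once \cite{M1}, \cite[Theorem 4.4 and Remark 4.5]{KM}.
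\end{enumerate}

\begin{proof}[Proof of Corollary \ref{C:table}]
By Theorem \ref{T:formula} it remains to compute $c(G)$. It is zero if $Z=1$. For the other groups in the table, $Z$ is $\mu_m$ with $m$ a prime power, or $\mu_2^2$. By (a), (b) and (c), the number $c(G)$ is the minimum of $\sum_in(\chi_i)$ over the generating sets of the character group.

The numbers $n(\chi)$ are computed in \cite{M1}. For $\mathrm{SL}_N$ and the character $\zeta\mapsto\zeta^m$, with $m\mid N$, one has $N/m$. For the central character of the standard representation of $\mathrm{Sp}_N$ or of $\mathrm{SO}_N$, with $N$ even, one has $N_2$. For a spin character one has $2^{(N-1)/2}$, and for a half-spin character $2^{(N-2)/2}$. For the nontrivial characters in types $E_6$ and $E_7$ one has $27$ and $8$.

This gives all the rows with cyclic center. For $\mathrm{Spin}_N$ with $4\mid N$ and $N\geq8$, we have $N_2\leq2^{(N-2)/2}$. So the minimum is attained by the standard character together with one half-spin character.
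\end{proof}

We conclude with the stack of vector bundles with fixed determinant.

\begin{corollary}\label{C:det}
Let $k$ be algebraically closed, let $n\geq2$, and let $\mathcal L$ be a line bundle on $X$. Suppose that $h=\gcd(n,\deg\mathcal L)$ is $1$ or a prime power. Then the stack $\bC$ of vector bundles $E$ of rank $n$, equipped with an isomorphism $\det E\simeq\mathcal L$, satisfies
\[
\ed_k\bC=(g-1)(n^2-1)+h.
\]
\end{corollary}

\begin{proof}
The stack $\bC$ is smooth and connected. Its rigidification $\bB$ along $\mu_n$ is \'etale and representable over $\Bun_{\mathrm{PGL}_n}$, so Proposition \ref{P:transfer} applies.

Let $\chi$ be the identity character of $\mu_n$. On any fiber $\bC_b$, the spaces $E_x$ for $x\in X(k)$, $H^0(E)$ and $H^1(E)$ define vector bundles of weight $\chi$. So $\operatorname{ind}\beta(\chi)$ divides $n$ and $\deg\mathcal L+n(1-g)$, hence it divides $h$.

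On the other hand, choose a bundle $E_0$ of rank $n/h$ and an isomorphism $(\det E_0)^{\otimes h}\simeq\mathcal L$. The group $H=\{w\in\mathrm{GL}_h:\det(w)^{n/h}=1\}$ acts on the object $E_0^{\oplus h}$ of $\bC$. It contains the scalars $\mu_n$, with quotient $\mathrm{PGL}_h$. As in the proof of Theorem \ref{T:formula}, every fiber of $BH\to B\mathrm{PGL}_h$ is a fiber of $\bC\to\bB$. A division algebra of degree $h$ over an extension of $k$ thus gives a fiber of index $h$. By (a), the supremum in Proposition \ref{P:transfer} equals $h$.
\end{proof}

\end{document}
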